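\documentclass[aps,prd,twocolumn,nofootinbib,amssymb,amsmath]{revtex4}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eff}{\varepsilon_{\mathrm{eff}}}
\newcommand{\rmin}{\rho_{\mathrm{min}}}
\newcommand{\rmax}{\rho_{\mathrm{max}}}
\newcommand{\Dall}{\Delta_{\mathrm{all}}}
\newcommand{\Ex}{\mathrm{E}}
\newcommand{\jj}{\mathrm{j}}

\begin{document}

\title{Optimal Calibration Standards for Gravitational Wave Detectors\\
Beyond the Inverse Signal-to-Noise Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Current standards require the calibration error of a
gravitational-wave detector to shrink as $1/\rmax$, where $\rmax$ is
the signal-to-noise ratio of the loudest event.  This paper shows that
this scaling is not optimal for intrinsic source parameters, and
derives the one that is.  Upper and lower bounds are proved on the
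precision attainable by any analysis of an observing run.  They allow
arbitrary frequency dependence of the error, nonlinear waveform
families, and unknown parameters for every source.  The result is a
joint limit on modeling and calibration errors, in which the
calibration error is replaced by an effective error fixed by its drift
and by the other events in the run.  For sources uniform in Euclidean
volume, and drift growing as the power $\alpha\leq1$ of elapsed time,
the optimal tolerance scales as $\rmax^{\alpha-1}$ up to a logarithmic
factor.  A static error may be arbitrarily large compared with
$1/\rmax$.  The $1/\rmax$ scaling is shown to remain necessary for
modeling errors, and for measuring overall amplitude, phase and
arrival time.
\end{abstract}


\maketitle

\section{Introduction and Review}
\label{s:Introduction}

The strain reported by a gravitational-wave detector is only as
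accurate as the response function used to reconstruct it.  Louder
signals reveal smaller errors in that function, so each gain in
sensitivity is expected to demand a proportional gain in calibration
accuracy.  A more sensitive detector also records many more signals,
however, and all of them pass through nearly the same response.  This
paper determines the calibration needed when those signals are put to
the best possible use.

We first recall the existing standard.  Write the ratio of the
measured to the exact response function at time $t$ as
\beq
R/R_e=e^{\gamma(t,f)},\qquad \gamma=\delta\chi_R+i\,\delta\Phi_R ,
\eeq
and define the usual real inner product on the band $[f_1,f_2]$,
\beq
\langle u|v\rangle=4\,\mathrm{Re}\int_{f_1}^{f_2}
\frac{u^*(f)\,v(f)}{S_n(f)}\,df ,
\eeq
with norm $\|u\|$.  Here $S_n$ is the measured spectrum of the noise in
the calibrated data.  Let $\eps$ bound $|\gamma|$, and let $\eta$ bound
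the fractional modeling error $\|\delta h_m\|/\rho$ of a signal with
signal-to-noise ratio $\rho$.  Lindblom~\cite{Lindblom2009}, extending
Ref.~\cite{Lindblom2008}, showed that measurements are limited by noise
if
\beq
\eta+\eps<1/\rho .
\label{e:old}
\eeq
He applied this with $\rho=\rmax$, and expected that the resulting
accuracy would have to be maintained throughout a run.

Later work has sharpened Eq.~(\ref{e:old}) by retaining only the errors
that bias a given
parameter~\cite{Vitale2012,Hall2019,Toubiana2024,Thompson2025}, or by
marginalizing over a Gaussian-process error~\cite{Essick2022}.  The
tolerated errors still scale as $1/\rho$, and this scaling is used in
current estimates for next-generation detectors~\cite{Benetti2026}.
Essick~\cite{Essick2022} also finds that a fixed calibration
uncertainty puts a floor under the precision of a single loud event.

The idea of calibrating with the signals themselves is not new.  It has
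been studied for sources with electromagnetic
counterparts~\cite{Pitkin2016,Essick2019}, for
catalogs~\cite{Payne2020}, and for the null streams of
networks~\cite{Schutz2020,Wong2025}, and it has now been applied to
individual loud events~\cite{LVK2026}.  The closest work to ours is
that of Essick and Holz~\cite{Essick2019} and of Schutz and
Sathyaprakash~\cite{Schutz2020}, who estimate how many events are
needed to measure a constant error, and that of
Essick~\cite{Essick2022}, who gives the joint likelihood for events
with correlated errors.  Savalle {\it et al.}~\cite{Savalle2022} remark
that combining sources could reduce the uncertainties of individual
events.  To our knowledge the standard that should replace
Eq.~(\ref{e:old}) has not been derived.  Doing so requires an account
of drift, a limit that applies to every method of analysis, and control
of the nonlinear bias of the weak events, which does not average away.

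Let us now fix the setting.  A single detector records finitely many
events, labeled by $a$, in separate data segments at times $t_a$:
\beq
d_a=\rho_a\,e^{\gamma(t_a,f)}\left[h_a+m_a\right]+n_a .
\label{e:data}
\eeq
The noises are independent and Gaussian, and $\langle u|n_a\rangle$ has
mean zero and variance $\|u\|^2$.  The model waveforms satisfy
$\|h_a\|\leq1$, so $\rho_a$ is a nominal signal-to-noise ratio.  The
modeling errors $m_a$ and the calibration error are unknown, and are
restricted only by
\begin{gather}
\|m_a\|\leq\eta,\qquad |\gamma(t,f)|\leq\eps,\nonumber\\
|\gamma(t,f)-\gamma(t',f)|\leq\omega(|t-t'|).
\label{e:errors}
\end{gather}
The drift bound $\omega$ is any nondecreasing, subadditive function
with $\omega(0)=0$.  No smoothness in frequency is assumed.  The choice
$\omega(t)=2\eps$ for $t>0$ makes the last condition vacuous, and
recovers the assumptions behind Eq.~(\ref{e:old}).

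The event $a=0$ is the {\it target}.  Some of the others belong to two
classes of {\it references}, $A$ and $B$, for example binaries in two
ranges of mass.  Any remaining events have arbitrary waveforms.  The
target and the references are drawn from three families
$h_c(\theta)=e^{\psi_c(\theta)}$, $c=0,A,B$, where
\beq
\psi_c=\theta^1+i\theta^2+i\theta^3f
+\widetilde\psi_c(\theta^4,\theta^5,\ldots;f).
\eeq
Each event has its own unknown $\theta$ in a compact box $\Theta_c$.
The first three coordinates are the log amplitude, phase and time
offset.  The rest are called intrinsic.  Let $T_c(\theta)$ be the real
span of the functions $\partial_k\psi_c$, and let $G$ be the real span
of $1$, $i$ and $if$.  Two conditions are imposed.
\begin{itemize}
\item[(W1)] Each $\psi_c$ is a real-analytic map from a neighborhood of
$\Theta_c$ into the continuous functions on the band.  On $\Theta_c$
the map $h_c$ is one-to-one and the $\partial_k\psi_c$ are linearly
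independent.
\item[(W2)] $T_A(\theta_A)\cap T_B(\theta_B)=G$ for all
$\theta_A\in\Theta_A$ and $\theta_B\in\Theta_B$.
\end{itemize}
The second says that only errors in overall gain, phase and timing can
be mistaken for parameter shifts in both classes at once.  Both
conditions are verified for post-Newtonian inspirals in
Sec.~\ref{s:UserFriendly}.  The list of times, nominal strengths and
classes is treated as given.

\section{Accuracy and Stability Standards}
\label{s:Standards}

Let $x=\theta_0^4$ be any intrinsic parameter of the target, such as a
mass, spin or tidal deformability.  With
$\Gamma_{kl}=\langle\partial_kh_0|\partial_lh_0\rangle$, the filter
that measures $x$ in an ideal detector, and its Cram\'er--Rao error,
are
\beq
u_0=\sum_l(\Gamma^{-1})^{4l}\,\partial_lh_0,\qquad
\sigma=\frac{\|u_0\|}{\rho_0}.
\eeq
The cost of imperfect calibration and modeling is measured by the loss
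factor
\beq
L^2=\inf_{\hat x}\ \sup\ \frac{\Ex(\hat x-x)^2}{\sigma^2}.
\eeq
The infimum is over all estimators built from all the data.  The
supremum is over all sources and all errors obeying
Eq.~(\ref{e:errors}).  The value $L=1$ means that nothing is lost.
Equation~(\ref{e:old}) allows systematic and statistical errors to be
equal, and so corresponds to $L^2\leq2$.

For a set $S$ of events other than the target, define $\Delta_S$ as the
solution of
\beq
\sum_{a\in S}\rho_a^2\,(\Delta_S-\omega_a)_+^2=1,\qquad
\omega_a=\omega(|t_a-t_0|),
\label{e:Delta}
\eeq
where $y_+=\max(y,0)$.  Set $\Delta_S=\infty$ if $S$ is empty.  Roughly,
$\Delta_S$ is the largest error at time $t_0$ that could drift away
without being noticed in those events.  We need it for the two classes,
$\Delta_A$ and $\Delta_B$, and for all the other events together,
$\Dall$.

Two constants describe the waveforms.  Let $P_c$ be the projector
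orthogonal to the vectors $\partial_kh_c$, and regard $h_c$ and $h_c^*$
as multiplication operators.  Then
\beq
J=h_A^*P_Ah_A+h_B^*P_Bh_B
\label{e:J}
\eeq
is the Fisher information about $\gamma$ in one pair of references, at
unit nominal strength, after their parameters have been fitted.  It is
shown below to be invertible on $G^\perp$.  Define
\begin{align}
K^2&=\max_{\theta_0,\theta_A,\theta_B}
\frac{\langle h_0^*u_0|J^{-1}h_0^*u_0\rangle}{\|u_0\|^2},
\label{e:K}\\
\kappa&=\frac{\max_f|u_0/h_0|}{\|u_0\|},
\end{align}
with $\kappa$ evaluated at the center of $\Theta_0$.  Finally, let
$\rmin$ be a lower bound on $\rho_a$ for the target and the references,
and put
\beq
q=\eps+\eta+\rmin^{-1}+\rho_0^{-1/2}.
\eeq

The main result is the following pair of bounds.  {\it There are
positive constants $q_0$, $C_0$ and $C$, depending only on $S_n$ and
the three waveform families, such that whenever $q\leq q_0$ and
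$\rmin^2\geq C_0\ln\rho_0$,}
\begin{align}
L^2&\leq(1+Cq)\left[1+\rho_0^2\,\mathcal{E}_+^2\right],
\label{e:upper}\\
L^2&\geq(1-Cq)\left[1+\frac{\rho_0^2\,\mathcal{E}_-^2}{1+\pi^2}\right],
\label{e:lower}
\end{align}
{\it where}
\begin{align}
\mathcal{E}_+&=\eta+\min\bigl\{\eps,\,K(\Delta_A+\Delta_B+2\eta)\bigr\},\\
\mathcal{E}_-&=\eta+\kappa^{-1}\min\bigl\{\eps,\,\Dall\bigr\}.
\end{align}
These are inequalities for the full nonlinear problem, and they hold
uniformly in the number of events.  They need $\eps$ to be small
compared with a constant.  Neither $\rho_0\eps$ nor $\rho_0\eps^2$ has
to be small.

Up to fractional corrections of order $q$, a sufficient condition for
$L^2\leq2$ is therefore
\beq
\eta+\min\bigl\{\eps,\,K(\Delta_A+\Delta_B+2\eta)\bigr\}
\leq\frac{1}{\rho_0},
\label{e:sufficient}
\eeq
and a necessary condition is
\beq
\eta+\frac{1}{\kappa}\min\bigl\{\eps,\,\Dall\bigr\}
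\leq\frac{\sqrt{1+\pi^2}}{\rho_0}.
\label{e:necessary}
\eeq
Equation~(\ref{e:sufficient}) is never more demanding than
Eq.~(\ref{e:old}).  It agrees with Eq.~(\ref{e:necessary}) up to
constant factors whenever $\Delta_A$ and $\Delta_B$ are comparable to
$\Dall$.  If the target is analyzed alone, or if nothing is known about
the drift, then $\Dall\geq\eps$.  In those cases
Eq.~(\ref{e:necessary}) proves that the scaling of Eq.~(\ref{e:old})
cannot be improved by any method, including marginalization over the
calibration error.

\section{Derivation of the Standards}
\label{s:Derivation}

The upper bound is obtained by building an estimate of $x$ from the
target and one pair of references, which is exactly unaffected by any
small error common to the three.  This estimate is then freed of
nonlinear noise bias and averaged over all pairs.  The lower bound is
obtained by hiding a shift of $x$ in the allowed errors.  Below, $C$
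and $c$ are positive constants that depend only on $S_n$ and the
families, and that may change from line to line.

\subsection{A filter blind to common errors}

For a target and one reference from each class, write
$\theta=(\theta_0,\theta_A,\theta_B)\in\Theta
=\Theta_0\times\Theta_A\times\Theta_B$ and $H(\theta)=(h_0,h_A,h_B)$.
Inner products of triples are summed over the three components.

From Eq.~(\ref{e:J}),
$\langle z|Jz\rangle=\|P_Ah_Az\|^2+\|P_Bh_Bz\|^2$.  The kernel of $J$
is thus $T_A\cap T_B=G$.  Moreover $J$ is self-adjoint, and differs by
a finite-rank operator from multiplication by $|h_A|^2+|h_B|^2$, which
is bounded away from zero.  By the Fredholm alternative $J$ has a
bounded inverse on $G^\perp$.  The function $h_0^*u_0$ lies in
$G^\perp$, because $u_0$ is orthogonal to $\partial_kh_0$ for $k\leq3$.
We may therefore set
\beq
u_c=-P_c\,h_c\,J^{-1}(h_0^*u_0),\qquad c=A,B,
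\eeq
and $U=(u_0,u_A,u_B)$.  Then $h_0^*u_0+h_A^*u_A+h_B^*u_B=0$, and it
follows that
\begin{gather}
\langle U|zH\rangle=0\quad\mbox{for every bounded }z(f),
\label{e:blind}\\
\langle U|\partial_kH\rangle=\partial_kx,
\label{e:response}\\
\|u_A\|^2+\|u_B\|^2\leq K^2\|u_0\|^2 .
\label{e:norms}
\end{gather}
Inversion of operators is analytic, so $U$ is real-analytic on a
neighborhood of $\Theta$, where Eqs.~(\ref{e:blind}) and
(\ref{e:response}) continue to hold.  Canceling an unknown common
factor between channels in this way is the cross-relation idea of blind
system identification~\cite{Xu1995}.

The filter depends on $\theta$, which must also be found without
knowing $\gamma$.  Let $\Pi$ be the orthogonal projector that removes,
at each frequency, the component of a triple along the complex
three-vector $H(\theta;f)$.  Set $V_k=\partial_kH$ for the amplitude,
phase and time of the target, and $V_k=\Pi\,\partial_kH$ for every
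other coordinate.  Given a triple $D$ of data divided by their nominal
strengths, let $\vartheta(D)$ solve
\beq
\langle V_k(\vartheta)|D-H(\vartheta)\rangle=0\quad\mbox{for all }k,
\label{e:fit}
\eeq
and define
\beq
F(D)=x(\vartheta)+\langle U(\vartheta)|D-H(\vartheta)\rangle .
\label{e:F}
\eeq

At $D=H(\theta)$ and $\vartheta=\theta$, the Jacobian of
Eq.~(\ref{e:fit}) is $-\langle V_k|\partial_lH\rangle$.  To see that it
is invertible, suppose that $\delta H=\sum_l\delta\theta^l\partial_lH$
is orthogonal to every $V_k$.  A common shift of the three amplitudes,
phases or times changes $H$ by a multiple of itself, which $\Pi$
annihilates.  The three vectors $\Pi\,\partial_kH$ omitted from the
list of $V_k$ are therefore combinations of those included.  Hence
$\langle\Pi\,\delta H|\delta H\rangle=0$, and so $\delta H=zH$ for some
$z(f)$.  This $z$ lies in $T_A\cap T_B=G$.  The remaining three
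conditions say that $zh_0$ is orthogonal to $Gh_0$, so $z=0$.  Then
$\delta\theta=0$ by (W1).

\subsection{Extension to complex data}

We need $F$ on a domain that contains noisy data with high probability,
and we need it for complex arguments.  Complexify the real Hilbert
space of waveforms with a new imaginary unit $\jj$, distinct from the
$i$ of the Fourier transform, and extend the inner product bilinearly.
In effect the time series is allowed to be complex.  Real parts and
holomorphy below refer to $\jj$.

The maps $H$, $U$ and $V_k$ extend to bounded holomorphic maps on a
bounded complex neighborhood $\Omega$ of $\Theta$.  Let $\phi$ run over
the three components of each of these maps, and define
\beq
|v|_*^2=\sum_\phi\int_\Omega
\bigl|\langle\phi(\zeta)|v\rangle\bigr|^2\,d\mathrm{vol}(\zeta).
\eeq
Work in the complex Hilbert space obtained by completing in this
seminorm.  For triples take the largest of the three values.  We have
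$|v|_*\leq C\|v\|$.  The noise has infinite norm $\|n\|$, but
$\Ex|n|_*^2=\sum_\phi\int_\Omega\|\phi\|^2\leq C$.  Gaussian
concentration~\cite{Bogachev1998} then gives
\beq
\mathrm{Prob}\,(|n|_*\geq y)\leq Ce^{-cy^2}.
\label{e:tail}
\eeq
By the mean-value property of holomorphic functions, each
$\langle\phi(\zeta)|v\rangle$ is bounded by $C|v|_*$ on a smaller
neighborhood of $\Theta$.  The left side of Eq.~(\ref{e:fit}) is thus
jointly holomorphic in $\vartheta$ and $D$ for this norm.

Apply the holomorphic implicit function theorem at each $H(\theta)$.
Since $\Theta$ is compact, it gives radii $r$ and $r_1$, independent of
$\theta$, with the following property.  For $|D-H(\theta)|_*<3r$,
Eq.~(\ref{e:fit}) has exactly one solution with
$|\vartheta-\theta|<r_1$.  This solution is holomorphic in $D$ and
satisfies $|\vartheta-\theta|\leq C|D-H(\theta)|_*$.

These local solutions agree on overlaps if $r$ is small enough.  Indeed
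$|H(\theta)-H(\theta')|_*=0$ implies $H(\theta)=H(\theta')$, because
the components of $H$ are among the $\phi$, and then $\theta=\theta'$
by (W1).  By compactness, two of the balls can overlap only if
$|\theta-\theta'|<r_1/2$, and uniqueness then applies.  So $F$ is a
single bounded holomorphic function on the union of the balls, defined
without reference to the true parameters.  Set $F=0$ elsewhere.

Two properties of $F$ are needed.  First, Eq.~(\ref{e:response}) shows
that the variation of $\vartheta$ cancels in Eq.~(\ref{e:F}) at
$D=H(\theta)$, so the derivative of $F$ there is
$\langle U(\theta)|\,\cdot\,\rangle$.  Cauchy's estimate for the second
derivative gives
\beq
\bigl|F'(D)v-\langle U(\theta)|v\rangle\bigr|
\leq C\,|D-H(\theta)|_*\,|v|_*
\label{e:derivative}
\eeq
for $|D-H(\theta)|_*\leq2r$.  Second, for every function $\gamma(f)$
with $|\gamma|\leq q_0$,
\beq
F\bigl(e^{\gamma}H(\theta)\bigr)=x(\theta)
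\label{e:invariance}
\eeq
holds exactly.  To prove this, let $\theta_\xi$, for $\xi\in G$, be the
common shift of amplitudes, phases and times for which
$H(\theta_\xi)=e^\xi H(\theta)$.  With $D=e^\gamma H(\theta)$,
\beq
D-H(\theta_\xi)=(e^{\gamma-\xi}-1)\,H(\theta_\xi).
\label{e:orbit}
\eeq
All the equations in (\ref{e:fit}) that contain $\Pi$ therefore hold at
$\vartheta=\theta_\xi$, for every small $\xi$.  The other three say that
$(e^\gamma-e^\xi)h_0$ is orthogonal to $Ge^\xi h_0$.  Their Jacobian in
$\xi$ at $\gamma=\xi=0$ is minus a nonsingular Gram matrix, so they
have a solution with $|\xi|\leq C\max|\gamma|$.  By uniqueness
$\vartheta(D)=\theta_\xi$.  The shift leaves $x$ unchanged, and the last
term of Eq.~(\ref{e:F}) vanishes by Eqs.~(\ref{e:blind}) and
(\ref{e:orbit}).

\subsection{The upper bound}

A plain average of $F$ over pairs of references is not good enough.
Each term generally has a bias of order $\rho_a^{-2}$, an instance of
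the Neyman--Scott problem~\cite{Neyman1948}.  This exceeds $1/\rho_0$
unless $\rho_a\gtrsim\rho_0^{1/2}$, whereas most of the information is
in weaker events.  The bias is removed here by adding imaginary noise, a
device from the theory of measurement
error~\cite{Stefanski1989,Novick2002}.

Draw independent copies $n_a'$ of the noise, put
$D_a=(d_a+\jj n_a')/\rho_a$, and define
\beq
\hat x=\sum_{a\in A}\sum_{b\in B}w_aw_b\,
\mathrm{Re}\,F(D_0,D_a,D_b).
\label{e:estimator}
\eeq
Averaging over the $n'_a$ would give a nonrandom estimator with no
larger mean-square error.  Within each class $S$, use weights of the
Sacks--Ylvisaker type~\cite{Sacks1978},
\beq
w_a=\frac{\rho_a^2(\Delta_S-\omega_a)_+}{W_S},\quad
W_S=\sum_{a\in S}\rho_a^2(\Delta_S-\omega_a)_+ .
\eeq
They are nonnegative and sum to one.  By Eq.~(\ref{e:Delta}),
\beq
\sum_{a\in S}\frac{w_a^2}{\rho_a^2}=\frac1{W_S^2},\qquad
\sum_{a\in S}w_a\omega_a=\Delta_S-\frac1{W_S}.
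\label{e:weights}
\eeq

Write $D_a=\bar D_a+Z_a$, where $\bar D_a=e^{\gamma(t_a)}(h_a+m_a)$ and
$Z_a=(n_a+\jj n_a')/\rho_a$.  We have
$\|\bar D_a-h_a\|\leq e^\eps(\eps+\eta)$, so $|\bar D_a-h_a|_*\leq r$
when $q_0$ is small.  For the analysis only, let
$\widetilde Z_a=Z_a\min(1,r/|Z_a|_*)$.  Let $\tilde x$ be
Eq.~(\ref{e:estimator}) with every $Z_a$ replaced by $\widetilde Z_a$.
By Eq.~(\ref{e:tail}), any one term is altered with probability at most
$Ce^{-c\rmin^2}$.  Since $F$ is bounded and the weights sum to one, the
triangle inequality gives
\beq
\sqrt{\Ex(\hat x-\tilde x)^2}\leq Ce^{-c\rmin^2}
\leq C\rho_0^{-2}\leq Cq\sigma,
\label{e:truncation}
\eeq
provided $C_0$ is large enough.  The number of events does not enter.

Consider next the mean of one term of $\tilde x$, and let $\bar D$ and
$\widetilde Z$ be the corresponding triples.  Multiplication by
$e^{\jj\varphi}$ leaves the distribution of $Z$ unchanged, and hence
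also that of $\widetilde Z$.  The function
$\zeta\mapsto F(\bar D+\zeta\widetilde Z)$ is holomorphic on a
neighborhood of the closed unit disk.  Averaging over $\varphi$ thus
gives
\beq
\Ex\,F(\bar D+\widetilde Z)=F(\bar D).
\eeq
The noise produces no bias at any order.  The components of
$\bar D-e^{\gamma(t_0)}H$ have norms at most $e^\eps\eta$,
$e^\eps(\omega_a+\eta)$ and $e^\eps(\omega_b+\eta)$.  The segment
joining these two triples stays within $Cq$ of $H$.  Integrating $F'$
along it, and using Eqs.~(\ref{e:norms}), (\ref{e:derivative}) and
(\ref{e:invariance}), we obtain
\beq
\frac{|F(\bar D)-x|}{\|u_0\|}\leq(1+Cq)
\bigl[\eta+K(\omega_a+\omega_b+2\eta)\bigr].
\eeq
Summing with the help of Eq.~(\ref{e:weights}) gives
\begin{align}
|\Ex\tilde x-x|\leq{}&(1+Cq)\|u_0\|
\Bigl[\eta+K(\Delta_A+\Delta_B+2\eta)\nonumber\\
&\qquad\qquad\quad-K(W_A^{-1}+W_B^{-1})\Bigr].
\label{e:bias}
\end{align}

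The variance is controlled by the Gaussian Poincar\'e
inequality~\cite{Bogachev1998}, which states that
$\mathrm{Var}\,X\leq\Ex\|\nabla X\|^2$ for a Lipschitz function $X$ of
independent standard normal variables.  Let $\nabla_a$ be the gradient
with respect to $(n_a,n_a')$.  For $a\in A$,
\begin{align}
\|\nabla_a\tilde x\|\leq\frac{w_a}{\rho_a}\sum_{b\in B}w_b
\Bigl[&K\|u_0\|+C\bigl(q+|Z_0|_*\nonumber\\
&+|Z_a|_*+|Z_b|_*\bigr)\Bigr].
\label{e:gradient}
\end{align}
When $|Z_a|_*<r$ this follows from Eqs.~(\ref{e:norms}) and
(\ref{e:derivative}), together with
$\mathrm{Re}\langle u_A|v+\jj v'\rangle=\langle u_A|v\rangle$.  When
$|Z_a|_*\geq r$, the left side is at most $Cw_a/\rho_a$, because the
truncation is Lipschitz.  This is covered by the term in $|Z_a|_*$.

Now $\Ex|Z_a|_*^2\leq Cq^2$ for every event used.  The root mean square
of Eq.~(\ref{e:gradient}) is therefore at most
$(1+Cq)K\|u_0\|w_a/\rho_a$.  The same holds in class $B$.  For the
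target the same argument gives $(1+Cq)\|u_0\|/\rho_0$.  Hence
\beq
\mathrm{Var}\,\tilde x\leq(1+Cq)\|u_0\|^2
\left[\frac1{\rho_0^2}+\frac{K^2}{W_A^2}+\frac{K^2}{W_B^2}\right].
\label{e:variance}
\eeq
Add the square of Eq.~(\ref{e:bias}), and use
$y_1^2+y_2^2+y_3^2\leq(y_1+y_2+y_3)^2$ for nonnegative numbers.  The
terms in $W_A$ and $W_B$ cancel.  With Eq.~(\ref{e:truncation}), this
proves Eq.~(\ref{e:upper}) for the second argument of the minimum in
$\mathcal{E}_+$.

For the first argument, repeat the construction with the target alone,
taking $H=h_0$, $U=u_0$ and $V_k=\partial_kh_0$.  The Jacobian is now
$-\Gamma$, and Eq.~(\ref{e:invariance}) is replaced by $F(h_0)=x$.
Since $\|\bar D_0-h_0\|\leq e^\eps(\eps+\eta)$, the bias is at most
$(1+Cq)\|u_0\|(\eps+\eta)$.  The variance is at most $(1+Cq)\sigma^2$.
This completes the proof of Eq.~(\ref{e:upper}).

\subsection{The lower bound}

We use the van Trees inequality~\cite{Gill1995} with the prior
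$s_0^{-1}\cos^2(\pi s/2s_0)$ on $|s|\leq s_0$.  If the data have a
smooth density whose Fisher information about $s$ is at most $I$, then
the mean-square error of every estimator, averaged over this prior, is
at least
\beq
\left(I+\pi^2/s_0^2\right)^{-1}.
\label{e:vanTrees}
\eeq

Evaluate $\Gamma$, $u_0$ and $\sigma$ at the center $\bar\theta$ of
$\Theta_0$.  Move the target along the line $\bar\theta+sv$, where
$v^l=(\Gamma^{-1})^{4l}/(\Gamma^{-1})^{44}$, so that $x$ changes by
$s$.  Write $h(s)=e^{\psi(s)}$ for its waveform.  Then
$h'(0)=u_0/\|u_0\|^2$.  The values of $s_0$ chosen below are of order
$q$ or less.  There is thus a number $\Lambda=1+Cq$, with
$e^\eps\leq\Lambda\leq2$, such that for $|s|\leq s_0$ and all $f$,
\beq
\|h'\|\leq\frac{\Lambda}{\|u_0\|},\qquad
|\psi'|+|s\psi''|\leq\frac{\Lambda\kappa}{\|u_0\|}.
\label{e:line}
\eeq

Put $\eff=\min\{\eps,\Dall\}$ and $y=\|u_0\|\mathcal{E}_-/\Lambda$.
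For $s_0\geq y$ define
\beq
\lambda_1=1-\frac{\|u_0\|\eta}{\Lambda s_0},\qquad
\lambda_2=1-\frac{y}{s_0},
\eeq
so that $0\leq\lambda_2\leq\lambda_1\leq1$.  Let the errors vary with
$s$ as
\begin{align}
m_0&=h(\lambda_1s)-h(s),\\
\gamma&=\bigl[\psi(\lambda_2s)-\psi(\lambda_1s)\bigr]
\left[1-\frac{\omega(|t-t_0|)}{\eff}\right]_+ ,
\label{e:hidden}
\end{align}
with $\gamma=0$ if $\eff=0$.  Every other event keeps a fixed waveform
and has no modeling error.

These errors are allowed.  Equation~(\ref{e:line}) gives
$\|m_0\|\leq\eta$, and bounds the first bracket in
Eq.~(\ref{e:hidden}) by $\eff\leq\eps$.  The drift condition holds
because $\omega$ is nondecreasing and subadditive, so that
$|\omega(|t-t_0|)-\omega(|t'-t_0|)|\leq\omega(|t-t'|)$.

The signal in the target segment is exactly $\rho_0h(\lambda_2s)$.  Its
Fisher information about $s$ is at most
$\Lambda^2\lambda_2^2/\sigma^2$.  For the other events, note that
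\beq
\partial_s\bigl[\psi(\lambda_1s)-\psi(\lambda_2s)\bigr]
=\int_{\lambda_2}^{\lambda_1}\!
\bigl[\psi'(\lambda s)+\lambda s\,\psi''(\lambda s)\bigr]d\lambda
\eeq
has modulus at most $\eff/s_0$.  Hence
$|\partial_s\gamma(t_a,f)|\leq(\eff-\omega_a)_+/s_0$, and their total
information is at most
\beq
\frac{e^{2\eps}}{s_0^2}\sum_{a\neq0}\rho_a^2(\eff-\omega_a)_+^2
\leq\frac{\Lambda^2}{s_0^2}.
\label{e:otherinfo}
\eeq
By Eq.~(\ref{e:vanTrees}), the average mean-square error is at least
\beq
\frac1{\Lambda^2}\left[\frac{(1-y/s_0)^2}{\sigma^2}
+\frac{1+\pi^2}{s_0^2}\right]^{-1}.
\eeq

If $\mathcal{E}_-\geq\rho_0^{-3/2}$, choose $s_0=y+(1+\pi^2)\sigma^2/y$,
which is at most $Cq$.  The last expression then equals
$\Lambda^{-2}[\sigma^2+y^2/(1+\pi^2)]$.  If
$\mathcal{E}_-<\rho_0^{-3/2}$, take instead $m_0=\gamma=0$ and
$s_0=\rho_0^{-1/2}$.  Equation~(\ref{e:vanTrees}) then gives
$(1-Cq)\sigma^2$, which is enough because
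$\rho_0^2\mathcal{E}_-^2\leq q$.  In both cases the ideal error varies
along the line only by a factor $1+O(q)$.  This proves
Eq.~(\ref{e:lower}).

No lower limit on the strengths of the other events was used, and very
weak events in fact count for less than Eq.~(\ref{e:otherinfo}) allows.
Give each event with $\rho_a^2<1/10$ an independent random overall
sign, so that its signal is $\pm\mu(s)$.  Its score is
$\langle\mu'|d\rangle\tanh\langle\mu|d\rangle-\langle\mu|\mu'\rangle$.
By the Schwarz inequality the variance of this score is at most
\begin{align}
\Ex\bigl[\langle\mu'|d\rangle^2\langle\mu|d\rangle^2\bigr]
&\leq\|\mu'\|^2\|\mu\|^2\left(3+6\|\mu\|^2+\|\mu\|^4\right)\nonumber\\
&\leq10\rho_a^2\,\|\mu'\|^2 ,
\end{align}
where we used $\|\mu\|^2\leq2\rho_a^2$.  So Eq.~(\ref{e:lower}) remains
true if $\Dall$ is computed with the replacement
\beq
\rho_a^2\ \longrightarrow\ \min(\rho_a^2,\,10\rho_a^4).
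\label{e:weak}
\eeq

\section{User Friendly Standards}
\label{s:UserFriendly}

The quantity $\Delta_S$ can be estimated without solving
Eq.~(\ref{e:Delta}).  Let $\Sigma_S(t)$ be the sum of $\rho_a^2$ over
the events in $S$ within a time $t$ of the target.  Then
\beq
\Delta_S\leq\min_t\left[\omega(t)+\frac1{\sqrt{\Sigma_S(t)}}\right]
\leq2\Delta_S .
\label{e:window}
\eeq
For the first inequality, insert the bracket in Eq.~(\ref{e:Delta}) and
note that the sum is at least one.  For the second, take $t$ to be the
largest $|t_a-t_0|$ with $\omega_a<\Delta_S$, so that
$1\leq\Delta_S^2\Sigma_S(t)$.  Apart from constants, the new standard
asks for a time window over which the calibration {\it changes} by less
than $1/\rho_0$, and in which the references are {\it collectively}
louder than the target.

The second requirement becomes easier as detectors improve, because the
weak events dominate $\sum_a\rho_a^2$, cf.\ Ref.~\cite{Essick2024}.  Let
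the sources be uniform in Euclidean volume.  We model the $(t_a,\rho_a)$
in a run of length $T$ as a Poisson process of intensity
\beq
3\rmax^3\,\rho^{-4}\,d\rho\,dt/T,\qquad\rho\geq\rmin,
\label{e:population}
\eeq
so that one event above $\rmax$ is expected.  Each event falls
independently in class $A$ or $B$ with fixed probabilities
$p_A,p_B>0$.  Place a target with $\rho_0=\rmax$ in the middle of the
run, and take
\beq
\omega(t)=\delta\,(t/\tau)^\alpha,\qquad0<\alpha\leq1 .
\eeq
Here $\delta$ is the drift allowed over a fixed time $\tau$, such as
the interval between hardware calibrations.  Define
\beq
\delta_*=\rmax^{\alpha-1}
\left(\frac{3c_\alpha\tau}{T\rmin}\right)^{\!\alpha},\quad
c_\alpha=\frac{4\alpha^2}{(\alpha+1)(2\alpha+1)} .
\label{e:deltastar}
\eeq

Let $\rmax\to\infty$ with $\rmin^2\geq C_0\ln\rmax$ and
$\rmin/\rmax\to0$.  Let $\eps\to0$, as slowly as we please, with
$\rmax\eps\to\infty$.  Equation~(\ref{e:old}) is then violated by an
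unbounded factor.  {\it In this limit $L\to1$, in probability over the
list of events, if and only if}
\beq
\rmax\,\eta\to0\qquad\mbox{\it and}\qquad\delta/\delta_*\to0 .
\label{e:iff}
\eeq

To prove this, first take $\delta=z\delta_*$ with $z>0$ fixed.
Evaluate the sum in Eq.~(\ref{e:Delta}) over all events at the trial
value $y/\rmax$.  The events that contribute are those within a time
\beq
t_y=\left(\frac yz\right)^{1/\alpha}\frac{T\rmin}{3c_\alpha\rmax}
\eeq
of the target, and $t_y/T\to0$.  The expected sum of $\rho_a^2$ per
unit time is $\mathcal{R}=3\rmax^3/(T\rmin)$.  Since
$\int_{-1}^1(1-|s|^\alpha)^2ds=c_\alpha$, the mean of the sum in
Eq.~(\ref{e:Delta}) is
\beq
c_\alpha\mathcal{R}\,t_y\,(y/\rmax)^2=y^2(y/z)^{1/\alpha}.
\eeq
The expected number of contributing events grows as $(\rmax/\rmin)^2$.
Apart from a common factor, their terms are independent draws from a
fixed distribution of finite mean.  The sum therefore converges in
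probability to its mean, by the law of large numbers.  It is monotone
in $y$, so
\begin{align}
\rmax\Dall&\to z^{1/(2\alpha+1)},\\
\rmax\Delta_S&\to(z/p_S^{\alpha})^{1/(2\alpha+1)},\qquad S=A,B.
\end{align}

Now $L$ is nondecreasing in $\delta$ and $\eta$.  If Eq.~(\ref{e:iff})
holds, we may apply Eq.~(\ref{e:upper}) with $z$ arbitrarily small.
Together with Eq.~(\ref{e:lower}) this gives $L\to1$.  If
Eq.~(\ref{e:iff}) fails, then along a subsequence either
$\delta\geq z\delta_*$ or $\eta\geq z/\rmax$, for some $z>0$.
Equation~(\ref{e:lower}) then keeps $L$ bounded away from one.

Taking $\rmin^2=C_0\ln\rmax$ gives the tolerance
\beq
\delta_*\propto\rmax^{\alpha-1}\,(\ln\rmax)^{-\alpha/2}.
\label{e:scaling}
\eeq
The exponent cannot be improved by using still weaker signals.  Indeed
$\int_0^\infty\min(\rho^2,10\rho^4)\,\rho^{-4}d\rho=2\sqrt{10}$.  With
Eq.~(\ref{e:weak}), the mean of the sum for any threshold is thus at
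most its value above with $1/\rmin$ replaced by $2\sqrt{10}$.  If
$\delta\geq z\rmax^{\alpha-1}$, Markov's inequality then shows that
$\rmax\Dall$ stays away from zero in probability.  So
$\delta=o(\rmax^{\alpha-1})$ is necessary at every threshold.

When the whole error is drift, $\delta=\eps$, Eq.~(\ref{e:scaling})
directly replaces the $1/\rmax$ of Eq.~(\ref{e:old}).  Two cases are of
particular interest:
\begin{align}
\delta_*&=\sqrt{\frac{\tau}{T\rmin\rmax}}&&(\alpha=1/2),\\
\delta_*&=\frac{2\tau}{T\rmin}&&(\alpha=1).
\end{align}
The first has the time scaling of a random walk, and halves the
exponent.  The second describes a bounded drift rate.  In that case the
drift allowed over the whole run, $\delta_*T/\tau$, is set by the
weakest references and not by the loudest event.

It remains to check that familiar waveforms satisfy (W1) and (W2).  For
nonspinning inspirals at second post-Newtonian
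order~\cite{Poisson1995}, with total mass $M$ and symmetric mass ratio
$\nu\leq1/4$,
\beq
\widetilde\psi=-\frac76\ln f-\frac{3i}{128\nu}
\sum_{k=0,2,3,4}a_k(\nu)\,(\pi Mf)^{(k-5)/3},
\eeq
where $a_0=1$, $a_3=-16\pi$, and
\begin{align}
a_2&=\frac{3715}{756}+\frac{55}{9}\nu,\\
a_4&=\frac{15293365}{508032}+\frac{27145}{504}\nu
+\frac{3085}{72}\nu^2 .
\end{align}
The four powers of $f$, together with $1$ and $f$, are linearly
independent on any band.  Apply $-\nu\partial_\nu$ and
$3M\partial_M-5\nu\partial_\nu$ to the coefficients of the four powers.
Up to a common factor, the results are the vectors $(\pi M)^{k/3}X_k$
and $(\pi M)^{k/3}Y_k$, with
\beq
X_k=a_k-\nu a_k',\qquad Y_k=ka_k-5\nu a_k' .
\eeq
For two binaries, (W2) holds if the four such vectors are independent.
Their determinant is a nonzero multiple of a polynomial in
$(M_B/M_A)^{1/3}$ containing only the powers two through seven.  The
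coefficient of the seventh power is the product of $X_0Y_2-X_2Y_0$ at
$\nu_A$ and $X_3Y_4-X_4Y_3$ at $\nu_B$, namely
\begin{align}
&-16\pi\left(\frac{3715}{378}-\frac{55}{3}\nu_A\right)\nonumber\\
&\quad\times\left(\frac{15293365}{508032}-\frac{27145}{504}\nu_B
-\frac{3085}{24}\nu_B^2\right).
\end{align}
Both brackets decrease with $\nu$, and both exceed $5$ at $\nu=1/4$.
For any $\nu_A$ and $\nu_B$ the determinant therefore vanishes for at
most five values of $M_B/M_A$.  Sufficiently small boxes about any
other pair of binaries satisfy (W1) and (W2).  Higher post-Newtonian
terms add independent functions of $f$ and do not affect this
conclusion.  The target need only satisfy (W1), and need not be a
binary.

\section{Discussion}
\label{s:Discussion}

The joint standard for measurement, Eq.~(\ref{e:old}), has been replaced
for intrinsic parameters by Eq.~(\ref{e:sufficient}).  The new standard
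is never stricter, is derived without linearizing the waveforms or the
errors, and comes with a converse, Eq.~(\ref{e:necessary}).  For the
population of Eq.~(\ref{e:population}) it changes the exponent of the
calibration tolerance from $-1$ to $\alpha-1$, and no analysis can do
better.  In the limit of Eq.~(\ref{e:iff}), the estimator of
Eq.~(\ref{e:estimator}) attains the precision of an ideal detector,
while every analysis of the target alone loses an unbounded factor.
Neither an electromagnetic counterpart nor a second detector is used,
and the distribution of source parameters within each class need not be
known.  Even at a fixed small $\eps$, Eq.~(\ref{e:upper}) shows that the
floor on precision is replaced by a fractional loss of order $\eps$.

Two parts of the old standard survive.  Equation~(\ref{e:necessary})
shows that the modeling error must still be of order $1/\rho_0$.
Modeling and calibration errors are thus not interchangeable once more
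than one event is observed.  Also, the restriction to intrinsic
parameters is essential.  The constant errors $\gamma=+\eps$ and
$\gamma=-\eps$ give identical data after the amplitudes of all the
sources are shifted.  Every estimate of the log amplitude therefore has
a worst-case root-mean-square error of at least $\eps$.  The same
argument with $\gamma=\pm i\eps$ and $\gamma=\pm i\eps f/f_2$ applies to
phase and time.  Distances and sky positions will continue to require
accurate hardware calibration of these three numbers.  The standard for
detection in Ref.~\cite{Lindblom2009} does not tighten with $\rmax$,
and is not changed here.

The scope of these results should be kept in mind.  The constant $K$ is
given explicitly by Eq.~(\ref{e:K}), but it has not been evaluated for
any particular detector, and neither have $q_0$, $C_0$ and $C$.  The
post-Newtonian basis functions are nearly dependent, so $K$ may be
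large.  By Eq.~(\ref{e:window}), a gain is guaranteed only when
$\Sigma_S\gtrsim K^2\rho_0^2$ within the time over which the detector
is stable, and when $(1+2K)\eta\lesssim1/\rho_0$.  No relaxation is
claimed for present instruments.  The Euclidean counts also fail once a
detector sees essentially every merger.  Equations~(\ref{e:upper}) and
(\ref{e:lower}) still apply then, but must be evaluated with the actual
list of events.  Finally, the analysis assumes Gaussian noise, signals
that do not overlap, and references that cover the band, and it does
not treat selection effects in compiling the list.  Within these
assumptions, the quantity that has to be certified for loud intrinsic
measurements is the stability of the response function, $\omega$, and
only a modest bound is needed on its absolute error.

\end{document}
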